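# Covariance estimation on an unknown sparsity scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A covariance matrix may become sparse only after reparametrization, on a scale that is rarely known in advance. We show that it need not be known. Suppose that a well-conditioned $p\times p$ covariance matrix has $s$ appreciable entries per row and column on one of a family of smooth scales. The family may include the matrix logarithm, a continuum of matrix powers, and the chain-graph parametrizations of Rybak, Battey and Bharath (2024). A single estimator attains the minimax spectral-norm rate $s(\log p/n)^{1/2}$ once the sample size $n$ exceeds $s^3$ by a power of $\log p$. Once $n$ similarly exceeds $s^4$, the entries on every scale in the family, sparse or not, are estimable simultaneously at rate $(\log p/n)^{1/2}$. This last conclusion holds even over a nonparametric class of increasing matrix functions. Tests of sparsity across scales and an empirical choice of scale follow. On the regression-graph scale the exponents 3 and 4 are both sharp, whereas for a sparse precision matrix both equal 2.

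*Some key words:* Chain graphs; Matrix logarithm; Minimax rate; Reparametrization; Simultaneous inference; Sparsity.

## 1. Introduction

The statistical benefit of sparsity is well understood on two scales. If a well-conditioned covariance matrix $\Sigma$, or its inverse, has $s$ non-zero entries per row, then $\Sigma$ is estimable in spectral norm at the optimal rate $s(\log p/n)^{1/2}$ (Bickel and Levina, 2008; Cai and Zhou, 2012; Ren et al., 2015). Other scales may be more plausible in applications. Battey (2017) studied sparsity of $\log\Sigma$. Rybak, Battey and Bharath (2024) introduced logarithmic parametrizations for regression graphs and chain graphs, and interpreted their near-zeros through weighted causal paths. They left open how to test for sparsity across several scales and how to find the best scale from data. These are the questions addressed here.

There is an obstacle even when the scale is given. Battey (2019), who treats both given and estimated scales, thresholds a transformed pilot estimator, and so needs the pilot to remain entrywise consistent after transformation. Sparsity and bounded eigenvalues do not ensure this for the usual pilots. If $\Sigma=I$, $p/n\to\infty$ and $S$ is the sample covariance matrix, the average diagonal entry of $\log(S+\delta I)$ tends to $-\infty$ whenever $\delta\to0$. The guarantees of Rybak et al. (2024) assume that $S$ is non-singular, so that $p\le n$, and that effects along long paths are negligible. In related work, Zwiernik (2025) gave a convex estimator under known linear restrictions on a known scale. Fanizza et al. (2024) recovered a logarithmic transform of a covariance matrix at nearly the parametric rate when $s$ is fixed. Segarra et al. (2017) used estimated eigenvectors to recover a sparse matrix of which $\Sigma$ is an unknown function.

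We identify a smoothness condition, verified in §3 for logarithmic, power and chain-graph scales, under which the classical rate is attainable with $p\gg n$. No condition on eigenvectors, incoherence or path lengths is needed. The estimator of §4 repeatedly shrinks the part of its error that lies above the target level. In §5 the scale is unknown, and sparsity on one unspecified scale is shown to permit entrywise inference on all of them. The sample sizes required are larger than for a sparse precision matrix, and §6 proves that this is unavoidable.

## 2. Notation

The observations $Y_1,\dots,Y_n$ are independent $N(0,\Sigma)$ vectors in $\mathbb R^p$. A batch is a subset of them, and $S$ is the average of $Y_iY_i^T$ over the batch in use. Throughout,
$$\varepsilon=(n^{-1}\log p)^{1/2}.$$

The spectral, Frobenius and nuclear norms are $\|A\|_2$, $\|A\|_F$ and $\|A\|_*$. The sum and maximum of the absolute entries are $\|A\|_1$ and $\|A\|_{\max}$, the sum of the $k$ largest singular values is $\|A\|_{(k)}$, and $\langle A,B\rangle=\operatorname{tr}(A^TB)$. A matrix is $s$-sparse if every row and column has at most $s$ non-zero entries. Errors are measured through the sets
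$$\mathbb B(\varphi,x)=\{A_1+A_2:\ \|A_1\|_F\le\varphi,\ \|A_2\|_2\le x\}.$$

A constant $\kappa\ge2$ is fixed, and we assume $n\le p^\kappa$. Positive constants $C,c$ depend only on $\kappa$ and on the fixed bounds in the examples below. With high probability means with probability at least $1-p^{-10}$. The exponent can be raised by adjusting constants, so polynomially many such events may be intersected.

## 3. Sparsity scales

A scale is a map $\Phi$ from a compact set $\Theta$ of $p\times p$ matrices to the positive definite matrices. It is *regular*, with curvature $\gamma\ge1$, if the following holds.

**Condition 3.1.** For all $\theta,\theta'\in\Theta$, with $E=\Phi(\theta')-\Phi(\theta)$:

(i) the eigenvalues of $\Phi(\theta)$ lie in $[1/\kappa,\kappa]$;

(ii) $\theta'-\theta\in\mathbb B(\varphi,x)$ implies $E\in\mathbb B(\kappa\varphi,\kappa x)$;

(iii) for a linear map $J_\theta$ depending only on $\theta$, with $\|J_\theta A\|_F\le\kappa\|A\|_F$ for all symmetric $A$,
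$$\|\theta'-\theta-J_\theta E\|_{(k)}\le\gamma\|E^2\|_{(k)}\qquad(k=1,\dots,p).$$

Part (iii) says that $\Phi^{-1}$ has derivative $J_\theta$ and a quadratic remainder.

**Example 3.1 (link scales).** Fix $K\ge2$ and a compact interval $\mathcal I\subset(0,\infty)$ with 1 in its interior. A link is a function $f\in C^3(\mathcal I)$ with $f(1)=0$, $f'\ge1/K$, and first three derivatives bounded by $K$. Its scale has coordinates $\theta=f(\Sigma)$, for $\Sigma$ with spectrum in $\mathcal I$. The Box–Cox family $f_\lambda(x)=(x^\lambda-1)/\lambda$, with $\lambda$ in a fixed bounded interval, consists of links for suitable $K$. The values $\lambda=1,0,-1$ give the covariance, logarithmic and precision scales.

**Example 3.2 (chain-graph scales).** Fix an ordered partition of the variables into chain components. Let $\theta=L+D$, where $L$ is strictly block lower triangular and $D$ is symmetric and block diagonal, and put
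$$\Phi(\theta)=e^Le^D(e^L)^T,\qquad \|L\|_2\le\pi-1/K,\quad\|D\|_2\le K.$$
This is the parametrization $\Sigma_{bt}$ of Rybak et al. (2024). A single component gives their $\Sigma_{pd}$, and singleton components give their regression-graph scale $\Sigma_{ltu}$.

**Proposition 3.1.** *The scales of Examples 3.1 and 3.2 are regular, with $\kappa$ depending only on $\mathcal I$ and $K$. For links, $\gamma\le C$. For chain graphs, $\gamma\le C\ell^3$, where $\ell$ is one plus the logarithm of the number of components.*

Approximate zeros are allowed.

**Condition 3.2.** $\Sigma=\Phi(\theta)$ with $\theta=\theta^\circ+\theta^+$, where $\theta^\circ$ is $s$-sparse, $\|\theta^+\|_{\max}\le\kappa\varepsilon$ and $\|\theta^+\|_2\le\kappa s\varepsilon$.

If the sum of $|\theta_{jk}|^q$ along every row and column is at most $s_q$, for some $q\in[0,1]$, splitting the entries at level $\varepsilon$ gives Condition 3.2 with $s=\lceil s_q\varepsilon^{-q}\rceil$. Some restriction on columns is needed, because a single dense column of $L$ contains $p-1$ unrestricted regression coefficients.

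## 4. Estimation on a given scale

### 4.1. Rate of convergence

**Theorem 4.1.** *Suppose that Conditions 3.1 and 3.2 hold, and that*
$$n\ge C\gamma^2s^3(\log p)^2.\tag{4.1}$$
*There are a positive definite estimator $\hat\Sigma$ and a $2s$-sparse estimator $\hat\theta$ such that, with high probability,*
$$\|\hat\Sigma-\Sigma\|_2+\|\hat\Sigma^{-1}-\Sigma^{-1}\|_2+\|\hat\theta-\theta\|_2\le Cs\varepsilon .$$

For the class indexed by $s_q$ the rate is $s_q\varepsilon^{1-q}$. Rybak et al. (2024) derive this rate for the triangular factor in their supplement, with $p\le n$. The rate displayed in their Proposition 8.1 can be faster than $n^{-1/2}$, so we do not use it for comparison.

### 4.2. Construction of the estimator

Starting from any point of $\Theta$, three steps are repeated on fresh batches. The first is a one-step correction of the current value $\vartheta$,
$$X=\vartheta+J_\vartheta\{S-\Phi(\vartheta)\},\tag{4.2}$$
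of the kind used for precision matrices by Janková and van de Geer (2015). Its noise is entrywise small, but its bias need not be.

The second step prunes $X$. Visit the entries in decreasing order of absolute value, and keep each one unless its row or column already holds $2s$ kept entries. Set the others to zero and call the result $W$.

**Lemma 4.1.** *If $X=\theta^\circ+R_1+R_2+R_3$ with $\theta^\circ$ $s$-sparse, then $\theta^\circ-W=B+G$, where*
$$\|B\|_1\le Cs\|R_1\|_*,\qquad \|B\|_*\le Cs^{1/2}\|R_1\|_*,\qquad\|G\|_2\le C(s^{1/2}\|R_2\|_2+s\|R_3\|_{\max}).$$

The third step refits $B$ and leaves $G$ alone.

**Lemma 4.2.** *Let $W$, $a$ and $x\le1$ be given, with $\theta-W=B+G$, $\|B\|_1\le a$, $\|B\|_*\le as^{-1/2}$ and $\|G\|_2\le x$. From a batch of size $m\ge\log p$ one can construct $\theta'\in\Theta$ such that, with high probability,*
$$\Phi(\theta')-\Sigma\in\mathbb B(\varphi,Cx),\qquad\varphi^2=C(a\bar\varepsilon+axs^{-1/2}+\bar\varepsilon^2),$$
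*where $\bar\varepsilon=(m^{-1}\log p)^{1/2}$. For a link scale the construction is a convex programme.*

One round takes an error in $\mathbb B(\varphi,x)$ to one in $\mathbb B(\varphi',x')$, where, up to constants and batch sizes,
$$x'=s\varepsilon+\gamma s^{1/2}x^2,\qquad \varphi'^2=\gamma s^{1/2}x'\varphi^2+\varepsilon^2 .$$
The second recursion is linear in $\varphi^2$. Under (4.1) it therefore contracts from the trivial starting value $\varphi=\kappa p^{1/2}$, and no consistent pilot is needed.

### 4.3. Computation

For a general scale the refit is a finite but exhaustive search. This can be avoided in the main cases.

**Proposition 4.1.** *For link scales, the estimators of Theorem 4.1 are computable in polynomial time. For $\Sigma_{ltu}$, the same error bounds are attained by a randomized polynomial-time procedure if $n\ge Cs^4(\log p)^9$.*

## 5. Deducing the scale from data

### 5.1. Adaptation

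Let $\mathcal F$ be a family of $N$ regular scales. An infinite family of links is also allowed. It is counted by the size of an $\varepsilon$-net in the supremum norm on $\mathcal I$.

**Theorem 5.1.** *Suppose that Condition 3.2 and (4.1) hold for some $\Phi\in\mathcal F$ and some $s$. There is an estimator, using knowledge of neither, such that with high probability*
$$\|\hat\Sigma-\Sigma\|_2+\|\hat\Sigma^{-1}-\Sigma^{-1}\|_2\le Cr,\qquad r=s\varepsilon+(n^{-1}\log N)^{1/2}.$$
*For the Box–Cox family, $r\le Cs\varepsilon$ and the estimator is computable in polynomial time. For the family of all links, $r\le C(s\varepsilon+n^{-5/12})$.*

Thus the rate of Theorem 4.1 is unchanged on searching over the Box–Cox family together with polynomially many causal orderings and chain partitions.

### 5.2. Simultaneous inference across scales

Compute $\hat\Sigma$ of Theorem 5.1 from half the sample and $S$ from the other half. For each $\Phi\in\mathcal F$, let $\vartheta$ minimize $\|\Phi(\vartheta)-\hat\Sigma\|_2$, and let $\hat\theta_\Phi$ be the matrix (4.2). If $\Sigma$ is in the range of $\Phi$, write $\theta_\Phi=\Phi^{-1}(\Sigma)$. This matrix need not be sparse.

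**Theorem 5.2.** *Assume the conditions of Theorem 5.1.*

*(a) With high probability, for every $\Phi$ in a finite $\mathcal F$ whose range contains $\Sigma$,*
$$\|\hat\theta_\Phi-\theta_\Phi\|_{\max}\le C\big[\{n^{-1}\log(Np)\}^{1/2}+\gamma_\Phi r^2\big].$$

*(b) If $\mathcal F$ is any family of links, including the family of all links, then with high probability*
$$\sup_{\Phi\in\mathcal F}\|\hat\theta_\Phi-\theta_\Phi\|_{\max}\le C\Big\{\Big(\frac{\log p}{n}\Big)^{1/2}+\frac{s^2\log p}{n}\Big\}.$$

*(c) Let $(j,k)$ be a free coordinate of a scale from Example 3.1 or 3.2 whose range contains $\Sigma$. Define the symmetric matrix $A$ by $(J_\vartheta E)_{jk}=\langle A,E\rangle$. If $n\to\infty$ and $n^{1/2}\gamma_\Phi r^2\to0$, then*
$$n^{1/2}(\hat\theta_\Phi-\theta_\Phi)_{jk}\big/\{4\operatorname{tr}(A\hat\Sigma A\hat\Sigma)\}^{1/2}$$
*converges in distribution to $N(0,1)$.*

Let $d_\Phi(\tau)$ be the largest number of entries exceeding $\tau$ in absolute value in a row or column of $\theta_\Phi$. Define $\hat d_\Phi(\tau)$ likewise from $\hat\theta_\Phi$. The next statement follows from the triangle inequality.

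**Corollary 5.1.** *Suppose that every scale in $\mathcal F$ has $\Sigma$ in its range, and let $\delta$ be a common bound from Theorem 5.2(a) or (b). With high probability,*
$$d_\Phi(\tau+\delta)\le\hat d_\Phi(\tau)\le d_\Phi(\tau-\delta)\qquad(\Phi\in\mathcal F,\ \tau\ge\delta).$$

This answers both questions of §1. To test across scales, reject $k$-sparsity of $\theta_\Phi$ when $\hat d_\Phi(\delta)>k$. With high probability no true hypothesis is rejected, on any scale or for any $k$, and every hypothesis with $d_\Phi(2\delta)>k$ is rejected. To choose a scale, minimize $\hat d_\Phi(\tau)$. The minimizer $\hat\Phi$ satisfies $d_{\hat\Phi}(\tau+\delta)\le\min_\Phi d_\Phi(\tau-\delta)$.

The sparsest scale need not be unique, since a diagonal matrix is diagonal on every link scale. In the following case it is unique and can be located accurately.

**Proposition 5.1.** *Let $\mathcal F$ be the Box–Cox family, with $\delta$ from Theorem 5.2(b). Suppose that the graph of $f_\lambda(\Sigma)$ is a forest containing a path with two edges, and that its non-zero off-diagonal entries have absolute value at least $b\ge C\delta$. Let $\hat\lambda$ minimize the number of off-diagonal entries of $\hat\theta_\Phi$ exceeding $\delta$ in absolute value. With high probability these entries are exactly the edges of the forest, and $|\hat\lambda-\lambda|\le C\delta/b^2$.*

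## 6. Limits to estimation after reparametrization

The rates $s\varepsilon$ and $\varepsilon$ cannot be improved, even when the scale is known.

**Theorem 6.1.** *Consider a scale from Example 3.1 or 3.2, with $2\le s\le p^{1/3}$ and $n\ge Cs^2(\log p)^2$. For any estimators, each of the events*
$$\|\hat\Sigma-\Sigma\|_2\ge cs\varepsilon,\qquad\|\hat\theta-\theta\|_2\ge cs\varepsilon,\qquad\|\hat\theta-\theta\|_{\max}\ge c\varepsilon$$
*has probability at least $1/8$ under some $s$-sparse $\theta\in\Theta$.*

The sample-size requirements are also sharp in their dependence on $s$.

**Theorem 6.2.** *Consider $\Sigma=e^L(e^L)^T$, with $L$ strictly lower triangular, $s$-sparse and $\|L\|_2\le1$. Let $s\ge C$ and $p\ge s^8$. There is a fixed coordinate $(j,k)$ such that, for any estimators, each of the events*
$$\|\hat\Sigma-\Sigma\|_2\ge c\min\Big(1,\frac{s^{5/2}\log s}{n}\Big),\qquad\|\hat L-L\|_2\ge c\min\Big(1,\frac{s^{5/2}\log s}{n}\Big),$$
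$$|\hat L_{jk}-L_{jk}|\ge c\min\Big(1,\frac{s^{2}\log s}{n}\Big)$$
*has probability at least $1/8$ under some such $L$.*

Hence, up to logarithmic factors, the rate $s\varepsilon$ on the scale $\Sigma_{ltu}$ requires $n\gtrsim s^3$, and root-$n$ estimation of one entry requires $n\gtrsim s^4$. For a sparse precision matrix, $n\gtrsim s^2$ suffices for both (Ren et al., 2015). When $s^2\log p\ll n\le s^{5/2}$, sparsity of $\Sigma$ or $\Sigma^{-1}$ permits consistent estimation in spectral norm, while the same sparsity of $L$ does not.

The mechanism has a reading in terms of paths. Many effects too weak to detect can combine, through paths that use two of them, to cancel a direct effect that would otherwise be detected easily.

The construction has 119 layers, so it also applies to chain graphs with that many components of size at least $s^8$. If the number of components is bounded, $\log p\asymp\log s$ and (4.1) holds, then Theorems 5.2, 6.1 and 6.2 match up to constants. The minimax rate in the maximum norm is then $(\log p/n)^{1/2}+s^2\log p/n$.

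## 7. Closing discussion

Sparsity on a smooth but unspecified scale supports the same rates as sparsity on a familiar one, at the price of a larger minimal sample size. Several matters remain unresolved. The causal ordering must come from a list, as Theorem 5.1 is uninformative over all $p!$ orderings when $p>n$. The chain-graph results require $\|L\|_2$ to be bounded below $\pi$, and the eigenvector parametrization $\Sigma_o$ of Rybak et al. (2024) is not covered. For consistency alone, the sample size needed on the scale $\Sigma_{ltu}$ is located only between $s^{5/2}$ and $s^3$. We have not shown that the exponents 3 and 4 are necessary for the symmetric matrix logarithm. Finally, the tuning constants depend on $\kappa$ and have not been calibrated for practical use.

## Appendix A. Proof of Proposition 3.1

Write $|A|_k$ for the Euclidean norm of the $k$ largest singular values of $A$. This norm is unitarily invariant, and
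$$\|AB\|_{(k)}\le|A|_k|B|_k\tag{A.1}$$
by Horn and Johnson (1991, Theorem 3.3.14) and the Cauchy–Schwarz inequality. Part (i) of Condition 3.1 is clear in both examples. Part (ii) follows whenever $E$ is the image of $\theta'-\theta$ under a linear map bounded in every unitarily invariant norm. We use the identity
$$e^{A'}-e^A=\int_0^1e^{uA'}(A'-A)e^{(1-u)A}\,du.\tag{A.2}$$

*Links.* Extend $f$ to $\mathbb R$, keeping its derivative bounds up to constants, and put $g=f^{-1}$. Multiplying $f$ by a smooth cut-off and applying Plancherel's theorem gives, on $\mathcal I$,
$$f(x)=\int e^{i\xi x}a_f(\xi)\,d\xi,\qquad\int|a_f(\xi)|^2(1+\xi^2)^3\,d\xi\le C.\tag{A.3}$$
In particular $\int|a_f|(1+\xi^2)\le C$. The same holds for $g$ on any fixed bounded interval, so (A.2) gives (ii). With $\Sigma=\Phi(\theta)$, define
$$J_\theta E=\int i\xi\,a_f(\xi)\int_0^1e^{iu\xi\Sigma}Ee^{i(1-u)\xi\Sigma}\,du\,d\xi.\tag{A.4}$$
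This map is bounded in Frobenius norm. Two applications of (A.2) express $f(\Sigma+E)-f(\Sigma)-J_\theta E$ as an integral, of bounded total mass, of matrices $UEU'EU''$ with $U,U',U''$ unitary. Then (A.1) gives (iii).

*Chain graphs.* Let $\mathcal D$ and $\mathcal T$ extract the block diagonal and strictly block lower triangular parts. Both contract the Frobenius norm. If $(P_i)$ and $(Q_i)$ are families of mutually orthogonal projections, then $A\mapsto\sum_iP_iAQ_i$ contracts every unitarily invariant norm, by averaging over random signs. The map $\mathcal D$ has this form, and repeated bisection writes $\mathcal T$ as a sum of at most $C\ell$ such maps. Since $D'-D=\mathcal D(\theta'-\theta)$ and $L'-L=\theta'-\theta-(D'-D)$, (A.2) gives (ii).

Put $T=e^L$ and $\Omega=e^D$. Let $T_u\Omega_uT_u^T$ be the block LDL decomposition of $\Phi(\theta)+uE$, for $0\le u\le1$. The blocks of $\Omega_u$ are Schur complements of a well-conditioned matrix, so $\Omega_u^{\pm1}$, and hence $T_u^{\pm1}$, are bounded. With $E_u=T_u^{-1}ET_u^{-T}$, differentiation gives $\dot\Omega_u=\mathcal D(E_u)$ and $\dot T_u=T_u\mathcal T(E_u)\Omega_u^{-1}$. Therefore
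$$|\Omega'-\Omega|_k\le C|E|_k,\qquad|T'-T|_k\le C\ell|E|_k.\tag{A.5}$$
With $A=T^{-1}(T'-T)$,
$$E_0=\Omega'-\Omega+A\Omega+\Omega A^T+Q,\qquad Q=A(\Omega'-\Omega)+(\Omega'-\Omega)A^T+A\Omega'A^T.$$
It follows that
$$\Omega'-\Omega=\mathcal D(E_0-Q),\qquad T'-T=T\mathcal T(E_0-Q)\Omega^{-1},\qquad\|Q\|_{(k)}\le C\ell^2|E|_k^2.\tag{A.6}$$

The function $(z-w)/(e^z-e^w)=\sum c_{ab}z^aw^b$ is holomorphic for $|z|,|w|<\pi$. Thus $|c_{ab}|\le C\{\pi-1/(2K)\}^{-a-b}$. Substitute for $z$ and $w$ the commuting operations of left multiplication by $L'$ and right multiplication by $L$. This gives
$$L'-L=\sum c_{ab}L'^a(T'-T)L^b,$$
so $|L'-L|_k\le C\ell|E|_k$. Let $\mathcal K(A)=\sum c_{ab}L^aAL^b$. Telescoping $L'^a-L^a$ and using (A.1) gives
$$\|L'-L-\mathcal K(T'-T)\|_{(k)}\le C\ell^2|E|_k^2.$$
Let $\mathcal M(A)=\int_0^\infty(\Omega+uI)^{-1}A(\Omega+uI)^{-1}du$ be the derivative of the logarithm at $\Omega$. The link case and (A.5) give $\|D'-D-\mathcal M(\Omega'-\Omega)\|_{(k)}\le C|E|_k^2$. Together with (A.6), these bounds prove (iii) with $\gamma=C\ell^3$ and
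$$J_\theta E=\mathcal K\{T\mathcal T(E_0)\Omega^{-1}\}+\mathcal M\{\mathcal D(E_0)\}.\tag{A.7}$$
∎

## Appendix B. Proofs for Section 4

### B.1. Preliminary lemmas

For a fixed matrix $A$ and a batch of size $m$, the tail bound for weighted chi-squared sums (Laurent and Massart, 2000, Lemma 1) gives
$$\operatorname{pr}\big[|\langle A,S-\Sigma\rangle|>C\{\|A\|_F(u/m)^{1/2}+\|A\|_2u/m\}\big]\le4e^{-u}.\tag{B.1}$$
In particular, if $J$ is a fixed linear map bounded in Frobenius norm and $m\ge\log p$, then $\|J(S-\Sigma)\|_{\max}\le C(m^{-1}\log p)^{1/2}$ with high probability.

The next lemma adapts selection by pairwise tests (Birgé, 1983; Yatracos, 1985) to the sets $\mathbb B(\varphi,x)$.

**Lemma B.1.** *Let $\Sigma_1,\dots,\Sigma_M$ be fixed symmetric matrices of spectral norm at most $\kappa$, one of which lies in $\Sigma+\mathbb B(\varphi,x)$. If $m\varphi^2\ge C\log(Mp)$, a batch of size $m$ selects, with high probability, one that lies in $\Sigma+\mathbb B(5\varphi,3x)$.*

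*Proof.* Obtain $A_{ij}$ by soft-thresholding the eigenvalues of $\Sigma_i-\Sigma_j$ at $2x$. Then
$$\langle A_{ij},\Sigma_i-\Sigma_j\rangle=\|A_{ij}\|_F^2+2x\|A_{ij}\|_*.$$
Call $i,j$ separated if $\|A_{ij}\|_F>4\varphi$. Call $i$ admissible if $|\langle A_{ij},S-\Sigma_i\rangle|<\frac12\langle A_{ij},\Sigma_i-\Sigma_j\rangle$ for every $j$ separated from it. Two admissible indices cannot be separated.

Suppose that $\Sigma_i-\Sigma\in\mathbb B(\varphi,x)$. By (B.1), with high probability $|\langle A_{ij},S-\Sigma\rangle|\le\varphi\|A_{ij}\|_F$ for all $j$ separated from $i$. Then
$$|\langle A_{ij},S-\Sigma_i\rangle|\le2\varphi\|A_{ij}\|_F+x\|A_{ij}\|_*,$$
so $i$ is admissible. Any admissible $j$ therefore has $\Sigma_j-\Sigma_i\in\mathbb B(4\varphi,2x)$. ∎

*Proof of Lemma 4.1.* Let $R=X-\theta^\circ$. Let $E$ be the support of $\theta^\circ$, let $F$ be the set of kept positions, and let $H=E\cup F$. The set $H$ has at most $3s$ positions in each row and column. With subscripts denoting restriction,
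$$\theta^\circ-W=X_{E\setminus F}-R_H.$$
Suppose that a position of $E$ was rejected because its row was full. That row has at least $s$ kept positions outside $E$. At each of them $X=R$, and the entry is at least as large in absolute value as the rejected one. The rejected positions of $E$ in the row can thus be matched injectively to such kept positions. The same applies to columns.

Consequently $\theta^\circ-W$ is a sum of three terms $\mathcal L(R)$. Each $\mathcal L$ moves some entries in $H$ injectively to positions in $H$, all within rows or all within columns, and multiplies them by numbers in $[-1,1]$. Holding these numbers fixed makes $\mathcal L$ linear.

Take $\mathcal L$ of row type; the other case is the transpose. For any $A$, $\|\mathcal LA\|_2\le3s\|A\|_{\max}$. A matrix with at most $3s$ non-zero entries per column has spectral norm at most $(3s)^{1/2}$ times its largest row norm, so $\|\mathcal LA\|_2\le(3s)^{1/2}\|A\|_2$.

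Let $\rho(A)$ be the sum of the Euclidean norms of the rows of $A_H$. For unit vectors $u,v$,
$$\rho(uv^T)=\sum_j|u_j|\Big(\sum_{k:(j,k)\in H}v_k^2\Big)^{1/2}\le(3s)^{1/2}.$$
Hence $\rho(A)\le(3s)^{1/2}\|A\|_*$. Also $\|\mathcal LA\|_*\le\rho(A)$ and $\|\mathcal LA\|_1\le(3s)^{1/2}\rho(A)$. Take $B$ to be the total image of $R_1$, and $G$ that of $R_2+R_3$. ∎

*Proof of Lemma 4.2.* Let $\mathcal N$ be the set of matrices $B'$ with entries in $\bar\varepsilon\mathbb Z$ and $\|B'\|_1\le a$. Then
$$\log|\mathcal N|\le(a/\bar\varepsilon)\log(2p^2+1)\le Cma\bar\varepsilon.$$
For each $B'\in\mathcal N$, choose a point of $\Theta$ in $W+B'+\mathbb B\{(a\bar\varepsilon)^{1/2},x\}$, if there is one. Rounding $B$ towards zero gives $B'\in\mathcal N$ with $\|B-B'\|_F^2\le a\bar\varepsilon$. The corresponding set contains $\theta$, so its chosen point lies in $\theta+\mathbb B\{2(a\bar\varepsilon)^{1/2},2x\}$. Condition 3.1(ii) and Lemma B.1, applied to the images of the chosen points, give the result.

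For a link, symmetrize $W$, $B$ and $G$, which preserves the bounds. Let $\Gamma'=g$, and let $\hat B$ minimize
$$\operatorname{tr}\Gamma(W+B')-\langle S,B'\rangle$$
over symmetric $B'$ with $\|B'\|_1\le a$ and $\|B'\|_*\le as^{-1/2}$. This is the criterion of Zwiernik (2025) on a different feasible set. If $A,A'$ have eigenpairs $(\lambda_i,u_i)$ and $(\mu_j,v_j)$, then
$$\langle g(A)-g(A'),A-A'\rangle=\sum_{i,j}\{g(\lambda_i)-g(\mu_j)\}(\lambda_i-\mu_j)(u_i^Tv_j)^2\ge c\|A-A'\|_F^2.$$
The criterion is thus strongly convex. Since $B$ is feasible, first-order optimality gives
$$c\|\hat B-B\|_F^2\le\langle S-g(W+B),\hat B-B\rangle\le2a\|S-\Sigma\|_{\max}+2as^{-1/2}\|g(\theta)-g(\theta-G)\|_2 .$$
With high probability the right side is at most $C(a\bar\varepsilon+axs^{-1/2})$.

Obtain $\theta'$ by clipping the eigenvalues of $W+\hat B$ to $f(\mathcal I)$. Clipping is the Frobenius projection onto the convex set $\Theta$, and it moves $W+B=\theta-G$ by at most $x$ in spectral norm. Hence $\theta'-\theta\in\mathbb B(\|\hat B-B\|_F,2x)$, and Condition 3.1(ii) applies. ∎

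### B.2. Proof of Theorem 4.1

Let $t^*=\lceil\log_2(np)\rceil$. Round $t=1,\dots,t^*$ uses two fresh batches, each of size
$$n_t=\lfloor n/(8t^*)+2^{t-t^*}n/16\rfloor,$$
so that half the sample remains unused. Put $\varepsilon_t=(n_t^{-1}\log p)^{1/2}$ and $\varepsilon_0=\varepsilon_1$. Then $\varepsilon_t\le\varepsilon_{t-1}\le2\varepsilon_t$ and $\varepsilon_{t^*}\le C\varepsilon$. By (4.1), $\eta=\gamma s^{3/2}\varepsilon_1$ is below any prescribed constant.

We show by induction that the iterates satisfy
$$\Phi(\theta_t)-\Sigma\in\mathbb B(\varphi_t,C_1s\varepsilon_t),\qquad\varphi_t=\max(2^{-t}\kappa p^{1/2},C_1\varepsilon_t).\tag{B.2}$$
This is trivial for $t=0$. Assume it for $t-1$, and write $x_0=C_1s\varepsilon_{t-1}$. The correction (4.2) is
$$X=\theta+R+J_{\theta_{t-1}}(S-\Sigma),$$
where Condition 3.1(iii) gives $\|R\|_{(k)}\le2\gamma\varphi_{t-1}^2+2k\gamma x_0^2$ for every $k$. Truncate the singular values of $R$ at $2\gamma x_0^2$, and take $k$ to be the number truncated. This yields $R=R_1+R_2$ with
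$$\|R_1\|_*\le2\gamma\varphi_{t-1}^2,\qquad\|R_2\|_2\le2\gamma x_0^2.$$
By (B.1), $R_3=\theta^++J_{\theta_{t-1}}(S-\Sigma)$ has maximum norm at most $C\varepsilon_t$ with high probability.

If $4C_1^2\eta\le1$, then $\gamma s^{1/2}x_0^2\le s\varepsilon_t$. Apply Lemma 4.1 and absorb $\theta^+$ into $G$. The hypotheses of Lemma 4.2 then hold with $a=C\gamma s\varphi_{t-1}^2$ and $x=Cs\varepsilon_t$. The refit $\theta_t$ satisfies
$$\Phi(\theta_t)-\Sigma\in\mathbb B(\varphi,C_2s\varepsilon_t),\qquad\varphi^2\le C_2(\eta\varphi_{t-1}^2+\varepsilon_t^2),$$
where $C_2\ge1$ does not depend on $C_1$. Take $C_1=2C_2$ and $\eta\le1/(4C_1^2)$. Since $\varphi_{t-1}\le2\varphi_t$, this proves (B.2).

At $t=t^*$, the matrix $\hat\Sigma=\Phi(\theta_{t^*})$ has spectral error at most $Cs\varepsilon$. By Condition 3.1(i), so does its inverse. Finally, apply (4.2) to $\theta_{t^*}$ with the unused half of the sample, and prune to obtain $\hat\theta$. Lemma 4.1 with $R_1=0$ gives $\|\hat\theta-\theta\|_2\le C(\gamma s^{5/2}\varepsilon^2+s\varepsilon)\le Cs\varepsilon$. ∎

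### B.3. Proof of Proposition 4.1

For links there are $O(\log p)$ rounds. Each consists of matrix functions, sorting and a strongly convex programme, and inverse-polynomial accuracy suffices.

For $\Sigma_{ltu}$ we add one variable at a time and reuse data through randomized rounding, a device of Saks and Zhou (1999). Enlarge $K$ so that $\Theta$ contains all lower triangular matrices near $\theta$. The leading $j\times j$ submatrices satisfy $\Sigma^{[j]}=\Phi(\theta^{[j]})$. Split half the sample into two groups, each of $k^*+1$ batches with $k^*=\lceil C\log p\rceil$. The noise level per batch is $\bar\varepsilon\le C\varepsilon(\log p)^{1/2}$, and $\gamma s^2\bar\varepsilon$ is below any prescribed constant. Stage $j$ uses the group given by the parity of $j$. Suppose for now that its input is independent of that group and lies within $Cs\bar\varepsilon$ of $\theta^{[j-1]}$ in spectral norm.

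*Extension.* Let $L,T,\Omega$ correspond to $\theta^{[j-1]}$, and put $\psi(z)=(e^z-1)/z$. The last row $(l^T,d)$ of $\theta^{[j]}$ satisfies
$$l=\psi(L)^{-T}\Omega^{-1}T^{-1}\Sigma_{1:j-1,\,j},\qquad e^d=\Sigma_{jj}-l^T\psi(L)\Omega\psi(L)^Tl.$$
The matrix factors are Lipschitz, since $1/\psi$ is holomorphic for $|z|<2\pi$. Substitute the input and one batch in the first formula. The error is a vector of Euclidean norm at most $Cs\bar\varepsilon$ plus a vector with entries at most $C\bar\varepsilon$. Keeping the $s$ largest entries therefore estimates $l$ within $Cs\bar\varepsilon$. The second formula then does the same for $d$.

*Contraction.* Let $F(\vartheta)$ be the matrix $X(\vartheta)$ of (4.2), soft-thresholded entrywise at $\tau=C\bar\varepsilon$. If $\|\vartheta-\theta^{[j]}\|_2=O(s\bar\varepsilon)$, its remainder is at most $\bar\varepsilon$. With high probability $F(\vartheta)$ is then supported on the support of $\theta^\circ$, and lies within $Cs\tau$ of $\theta^{[j]}$, with $C$ independent of the preceding implied constant. For two such points,
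$$X(\vartheta')-X(\vartheta)=\big[\vartheta'-\vartheta-J_\vartheta\{\Phi(\vartheta')-\Phi(\vartheta)\}\big]+(J_{\vartheta'}-J_\vartheta)\{\Sigma-\Phi(\vartheta')+S-\Sigma\}.$$
By (A.7), $J_{\vartheta'}-J_\vartheta$ has norm at most $C\ell\|\vartheta'-\vartheta\|_2$ for both the spectral and Frobenius norms. For a fresh batch, the display thus has maximum norm at most $C\gamma s\bar\varepsilon\|\vartheta'-\vartheta\|_2$ with high probability. The common support gives $\|F(\vartheta')-F(\vartheta)\|_2\le\frac12\|\vartheta'-\vartheta\|_2$.

*Rounding.* Apply $F$ with the $k^*$ remaining batches. Round the lower triangular entries to a grid of mesh $\varepsilon/p$ with an independent uniform shift. Let $Z_j$ be the result of the same operations started from $\theta^{[j]}$. Before rounding the two results differ by at most $C2^{-k^*}$, so after rounding they coincide with high probability.

Now $Z_{j-1}$ is independent of the group used at stage $j$, and is within $Cs\bar\varepsilon$ of $\theta^{[j-1]}$ with high probability. Hence, with high probability, every stage $j$ maps $Z_{j-1}$ to $Z_j$, and the procedure returns $Z_p$. Since $\gamma s^2\bar\varepsilon^2\le c\varepsilon$, one more application of $F$, with the other half of the sample and $\tau=C\varepsilon$, has error at most $Cs\varepsilon$. Take this as $\hat\theta$, and put $\hat\Sigma=\Phi(\hat\theta)$. ∎

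## Appendix C. Proofs for Section 5

*Proof of Theorem 5.1.* Replacing a link by its nearest point in the net changes $f(\Sigma)$ by at most $\varepsilon$ in spectral norm. This preserves Condition 3.2 with $\kappa+1$ in place of $\kappa$.

On half the sample, run Theorem 4.1 for each of the $N$ scales and each $s$ satisfying (4.1). This gives candidates $\Sigma_i$, one of which, $\Sigma_{i^*}$, is within $Cs\varepsilon$ of $\Sigma$ with high probability. Let $v_{jk}$ be a unit eigenvector of $\Sigma_j-\Sigma_k$ for its largest absolute eigenvalue. On the other half, choose $\hat\imath$ to minimize $\max_{j,k}|v_{jk}^T(S-\Sigma_i)v_{jk}|$. Then
$$\|\Sigma_{\hat\imath}-\Sigma_{i^*}\|_2\le2\|\Sigma_{i^*}-\Sigma\|_2+2\max_{j,k}|v_{jk}^T(S-\Sigma)v_{jk}|.$$
By (B.1) this is at most $Cr$ when $r\le1$. When $r>1$ the claim is trivial.

The Box–Cox family has $N\le C/\varepsilon$, so $\log N\le C\log p$. A bounded subset of $C^3(\mathcal I)$ has $\log N\le C\varepsilon^{-1/3}\le Cn^{1/6}$ (Kolmogorov and Tikhomirov, 1961). ∎

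*Proof of Theorem 5.2.* Condition on the first half of the sample. If $\Sigma$ is in the range of $\Phi$, then $\|\Phi(\vartheta)-\Sigma\|_2\le2\|\hat\Sigma-\Sigma\|_2\le Cr$. Condition 3.1(iii) with $k=1$ gives
$$\|\hat\theta_\Phi-\theta_\Phi-J_\vartheta(S-\Sigma)\|_2\le C\gamma_\Phi r^2.\tag{C.1}$$
Part (a) follows from (B.1) and a union bound.

In (b), $\Phi(\vartheta)=\hat\Sigma$ for every link, and $r^2\le C(s^2\varepsilon^2+\varepsilon)$. Let $Z(\xi)$ be the inner integral in (A.4), with $\hat\Sigma$ in place of $\Sigma$ and with $E=S-\Sigma$. It does not depend on $f$. By (A.3) and the Cauchy–Schwarz inequality,
$$\sup_f|\{J_\vartheta(S-\Sigma)\}_{jk}|^2\le C\int|Z_{jk}(\xi)|^2(1+\xi^2)^{-2}\,d\xi.$$
For $2\le q\le n$, (B.1) bounds the $L^q$ norm of $Z_{jk}(\xi)$ by $C(q/n)^{1/2}$, uniformly in $\xi$. Minkowski's inequality transfers this bound to the supremum. Markov's inequality with $q=C\log p$, and a union bound over $(j,k)$, prove (b).

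In (c), $\langle A,S-\Sigma\rangle$ is an average of $n/2$ independent centred Gaussian quadratic forms. Each has variance $v=2\operatorname{tr}(A\Sigma A\Sigma)$ and third absolute moment at most $Cv^{3/2}$, so the Berry–Esseen theorem applies. Let $B$ be the canonical basis matrix for the coordinate. Since $J_\vartheta$ inverts the derivative $\Phi'(\vartheta)$, we have $1=\langle A,\Phi'(\vartheta)B\rangle\le C\|A\|_F$. Thus $v\ge c$, and the remainder (C.1) is negligible. Replacing $\Sigma$ by $\hat\Sigma$ changes $v$ by a factor $1+O(r)$. ∎

*Proof of Proposition 5.1.* Let $\theta=f_\lambda(\Sigma)$, and let $j_0,\dots,j_k$ be a path in its forest. Let $\theta^{(i)}$ be $\theta$ with the indices $j_0,\dots,j_{i-1}$ deleted. Since paths are unique, repeated block inversion gives
$$\{(zI-\theta)^{-1}\}_{j_0j_k}=\prod_{i=1}^k\theta_{j_{i-1}j_i}\ \prod_{i=0}^k\{(zI-\theta^{(i)})^{-1}\}_{j_ij_i}.$$
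Each diagonal factor equals $\int(z-u)^{-1}d\mu_i(u)$ for a probability measure $\mu_i$ on $f_\lambda(\mathcal I)$. Contour integration for polynomials, followed by approximation, shows that for smooth $h$,
$$h(\theta)_{j_0j_k}=\prod_{i=1}^k\theta_{j_{i-1}j_i}\int h[u_0,\dots,u_k]\,d\mu_0\cdots d\mu_k,$$
where the brackets denote a divided difference.

For $h=f_{\lambda'}\circ f_\lambda^{-1}$ and $x=f_\lambda^{-1}(u)$, we have $h'(u)=x^{\lambda'-\lambda}$ and $h''(u)=(\lambda'-\lambda)x^{\lambda'-2\lambda}$. So on the scale $\lambda'$, every edge has an entry of size at least $cb$. The endpoints of a two-edge path have an entry of size at least $cb^2|\lambda'-\lambda|$.

On the event of Theorem 5.2(b), all edges are therefore counted at every $\lambda'$, and nothing else is counted at $\lambda$. Hence nothing else is counted at $\hat\lambda$, which forces $cb^2|\hat\lambda-\lambda|\le2\delta$. ∎

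## Appendix D. Proofs for Section 6

### D.1. Preliminary lemmas

Following Cai and Zhou (2012), we combine Assouad's lemma with mixtures. Let $\sigma$ be uniform on $\{\pm1\}^m$. Suppose that changing any one sign alters the marginal law of the data by at most $1/2$ in total variation. Any estimator of $\sigma$ then makes at least $m/4$ errors on average, and so at least $m/8$ errors with probability at least $1/7$. If an $m\times m$ block of a matrix has row sums $\rho\sigma_j$, signs can be estimated from the row sums of an estimate of that matrix. Therefore, for any such estimate,
$$\operatorname{pr}\big(\text{spectral error}\ge8^{-1/2}|\rho|\big)\ge1/7.\tag{D.1}$$

If $H$ is the overlap of two independent uniform $d$-subsets of an $N$-set, comparison with the binomial distribution gives
$$\mathbb E\,e^{uH}\le\exp(d^2e^u/N)\qquad(u\ge0).\tag{D.2}$$

**Lemma D.1.** *Let $v,v'$ be independent copies of a random vector with $\|v\|_2\le\delta\le c$. Let $M(v)=\mathcal Hv+Q(v)$ be symmetric. Suppose that $\mathcal H$ is linear with Euclidean-to-Frobenius norm at most $C$, that $\|Q(v)\|_F\le C\delta^2$, and that $\langle\mathcal Hv,Q(v')\rangle=0$. The likelihood ratio $\Lambda$ of the mixture of $N\{0,I+M(v)\}^{\otimes n}$ to $N(0,I)^{\otimes n}$ satisfies*
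$$\mathbb E_0\Lambda^2\le\exp(Cn\delta^4)\,\mathbb E\exp(Cn\,v^Tv').$$

*Proof.* Gaussian integration gives $\mathbb E_0\Lambda^2=\mathbb E\det\{I-M(v)M(v')\}^{-n/2}$. Expanding the logarithm,
$$-\log\det\{I-M(v)M(v')\}\le\langle\mathcal Hv,\mathcal Hv'\rangle+C\delta^4.$$
For every $k$,
$$\mathbb E\langle\mathcal Hv,\mathcal Hv'\rangle^k=\|\mathcal H^{\otimes k}\mathbb Ev^{\otimes k}\|^2\le C^{2k}\,\mathbb E(v^Tv')^k.$$
Summing the exponential series completes the proof. ∎

**Lemma D.2.** *For large $d$ and $m=d^3$, there are $m\times m$ matrices $G_0$ and $G$ with the following properties.*

*(a) $G_0$ is $d$-sparse, $\|G_0\|_2=d^{1/2}$ and $G_0\mathbf 1=d^{1/2}\mathbf 1$.*

*(b) $G$ is a product of 52 matrices, each $10d$-sparse with spectral norm at most 9.*

*(c) $G\mathbf 1=0$, and every row of $G-G_0$ has Euclidean norm at most $3/d$.*

*Proof.* Let $\Pi=\mathbf 1\mathbf 1^T/m$. For every $d\ge3$ and every $m$, some average $P_d$ of $d$ permutation matrices satisfies $\|P_d-\Pi\|_2\le2(d-1)^{1/2}/d$ (Marcus et al., 2018, Theorem 1.1). Put $G_0=d^{1/2}P_d$, so that (a) holds and $\|G_0(I-\Pi)\|_2\le2$. The matrix $Q=P_3^TP_3$ is 9-sparse, fixes $\mathbf 1$, and has its other eigenvalues in $[0,8/9]$.

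With $k=\lfloor(\log d)/10\rfloor$, define
$$q(z)=z^k\{1+k(1-z)\},\qquad u(z)=\sum_{i=0}^{k-1}(z^i-z^k).$$
Then $1-q(z)=(1-z)u(z)$, $q(1)=1$ and $u(1)=0$. On $[0,8/9]$ we have $0\le u\le9$ and, for large $d$, $0\le q\le d^{-1/100}$. Set
$$G=G_0\{I-q(Q)^{101}\}=\{G_0(I-Q)\}\,u(Q)\prod_{i=1}^{50}\{I-2\cos(2\pi i/101)\,q(Q)+q(Q)^2\}.$$
The first factor is $10d$-sparse with norm at most 2. The others have norm at most 9 and are $10^{2k+2}$-sparse, where $10^{2k+2}\le d$. This proves (b). Finally $G\mathbf 1=0$ and
$$G_0-G=d^{1/2}\Pi+G_0(I-\Pi)q(Q)^{101}.$$
The two terms have row norms at most $1/d$ and $2/d$. ∎

### D.2. Proof of Theorem 6.1

In both examples $\Phi(0)=I$. By the expansions in Appendix A, $\Phi$ has bounded derivative and a quadratic remainder, in both the Frobenius and spectral norms.

Put $m=\lfloor p/2\rfloor$, $d=\lfloor s/2\rfloor$ and $\nu=c_0\varepsilon$, with $c_0$ small. Let $A$ be uniform on the $m\times m$ binary matrices with row sums $d$ and column sums at most $2d$. Let $\theta$ have lower left block $\nu\operatorname{diag}(\sigma)A$, with mirrored entries where symmetry requires them, and zeros elsewhere. Then $\theta$ is $s$-sparse and lies in $\Theta$.

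Condition on all rows and signs except the $j$th, and let $\theta_0$ be the matrix with that row of the block set to zero. The omitted row $v$ equals $\sigma_j\nu$ on a uniform $d$-subset of at least $m/2$ available columns. Replacing $\Phi(\theta)$ by its linearization at $\theta_0$ changes the law of the sample by at most $Cn^{1/2}d\nu^2$ in total variation. After standardizing by $\Phi(\theta_0)$, Lemma D.1 with $Q=0$ and (D.2) give
$$\mathbb E_0\Lambda^2\le\exp\big(Cnd^2\nu^4+2d^2p^{Cc_0^2}/m\big).$$
Under the stated conditions, the mixture for either sign is thus within $1/4$ of $N\{0,\Phi(\theta_0)\}^{\otimes n}$.

Now (D.1) gives the spectral bound for $\theta$. It also applies to $I+\Phi'(0)\theta$, whose lower left block is a fixed positive multiple of that of $\theta$. That matrix differs from $\Sigma$ by $O(d^2\nu^2)$ in spectral norm, which gives the bound for $\Sigma$.

For the maximum norm, apply Fano's lemma to the $m^2$ matrices having a single entry $\nu$ in the lower left block. Their pairwise Kullback–Leibler divergences are at most $Cc_0^2\log p$. ∎

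### D.3. Proof of Theorem 6.2

Let $d=\lfloor s/C_0\rfloor$, with $C_0$ a large constant, and let $N=d^3$. Two versions of the construction are treated together.

- For the spectral bounds, take $m,G,G_0$ from Lemma D.2, and $\nu^2=c_0\min(n^{-1}\log d,\ d^{-5/2})$.
- For the single entry, take $m=1$, $G=G_0=1$ with all 52 factors equal to 1, and $\nu^2=c_0\min(n^{-1}\log d,\ d^{-2})$.

Regard $L_{ij}$ as the weight of an edge $j\to i$. Then $(e^L)_{ij}$ is the sum, over paths from $j$ to $i$, of the product of the weights divided by the factorial of the length.

*The graph.* Fix a small constant $\beta>0$. There are three groups of vertices, in the following causal order. Any remaining vertices are isolated.

1. Upstream layers $U_0,\dots,U_{55}$. The successive blocks of $L$ are $\beta$ times the 52 factors of $G$, followed by $\beta$ times three maps of the form $x\mapsto d^{-1/2}x\otimes\mathbf 1_d$. Their product is $\beta^{55}N^{-1/2}G\otimes\mathbf 1_N$.
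2. A pool of $d^8$ disjoint directed paths, called relays. Each has vertices $0,\dots,58$ and edge weights $\beta$.
3. Downstream layers $V_0,\dots,V_3$. The successive blocks are $\beta$ times the transposes of the three maps above, in reverse order. Their product is $\beta^3N^{-1/2}I_m\otimes\mathbf 1_N^T$.

Both $U_{55}$ and $V_0$ consist of $m$ groups of $N$ vertices. Fewer than $s^8$ vertices are used in total.

Choose $\alpha_0,\dots,\alpha_{58}$ with $\sum|\alpha_i|=1$ such that the numbers
$$\mu_q=\sum_{i=0}^{58}\frac{\alpha_i\beta^i}{(q+i+2)!}$$
satisfy $\mu_0=\dots=\mu_{57}=0$ and $\mu_{58}>0$. This is possible because the matrix $\{1/(q+i+2)!\}_{0\le q,i\le58}$ is non-singular. Indeed, after row $q$ is multiplied by $(q+60)!$, column $i$ is a polynomial in $q$ of exact degree $58-i$.

For each $j\le m$ and $k\le N$, activate a distinct relay chosen uniformly at random. Independently choose a uniform $d$-subset of group $j$ of $U_{55}$, and another of group $j$ of $V_0$. Join the first subset to vertex 0 of the relay with weights $\nu$. Join each vertex $i$ of the relay to the second subset with weights $\sigma_{jk}\alpha_i\nu$, where $\sigma_{jk}=\sigma_j$. Finally, add direct edges
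$$L_{V_3U_0}=-y\operatorname{diag}(\sigma)G_0,\qquad y=\mu_{58}\beta^{58}d^2\nu^2.$$

Each vertex of $U_{55}\cup V_0$ is chosen a binomial number of times, with mean $d$. With probability at least $1-2d^6e^{-d/3}$, none is chosen more than $2d$ times. On this event $L$ is $Cd$-sparse, hence $s$-sparse. Also
$$\|L\|_2\le C(\beta+d\nu)+y\|G_0\|_2\le1$$
for small $\beta$ and $c_0$.

*Cancellation.* Let $T=e^L$. A path from $U_a$ to $V_b$ that leaves a relay at vertex $i$ has length $(55-a+b)+i+2$. The total contribution of the relays to $T_{V_bU_a}$ thus carries the factor $\mu_{55-a+b}$. All these blocks therefore vanish, except
$$T_{V_3U_0}=Z=y\operatorname{diag}(\sigma)(G-G_0).$$
No path visits two relays. Hence $T$ is the sum of a fixed matrix, the block $Z$, and one term for each active relay. That term has an upstream-to-relay block, which is linear in the incoming weights, and a relay-to-downstream block, which is linear in the outgoing weights. We use this sum to define $T$ for arbitrary $Z$ and arbitrary signs $\sigma_{jk}$, with data distributed as $N(0,TT^T)$.

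*Changing a row of $Z$.* The vertices of $V_3$ are sinks. If $T'$ is obtained by negating row $j$ of $Z$, then $T^{-1}(T'-T)=T'-T$. The Kullback–Leibler divergence between the sample laws is
$$\tfrac n2\|T'-T\|_F^2\le Cnd^2\nu^4\le Cd^{-1/2}\log d$$
in the spectral version. In the single-entry version $Z=0$.

*Changing one $\sigma_{jk}$.* Hold $Z$ fixed and condition on all other active relays. Let $T_0$ omit the term for $(j,k)$, and let $P_0$ be the corresponding law of the sample. The omitted relay is uniform among $M\ge d^8/2$ vacant ones. Under $P_0$, the vacant relays are independent of each other and of all other variables.

Let $\Lambda_h^\pm$ be the likelihood ratio to $P_0$ when relay $h$ is activated with sign $\pm$, averaged over its two random subsets. It depends only on the data at relay $h$ and at vertices outside the vacant relays. The marginal law at those outside vertices is the same for both signs, because the sign merely negates their loadings on the innovations of relay $h$. Therefore $\Lambda_h^+-\Lambda_h^-$ has conditional mean zero given the outside data. These differences are conditionally independent across $h$, and so are orthogonal under $P_0$.

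To bound their size, write $T=T_0(I+A)$. Let $v$ consist of $\nu$ times the indicators of the two subsets, so that $\|v\|_2^2=2d\nu^2$. The non-zero rows of $T-T_0$ belong to relay $h$ and to the downstream layers. Each of these two coordinate subspaces is invariant under $T_0$, which acts on it as a fixed matrix with bounded inverse. Thus $A$ is a bounded linear function of $v$ in Frobenius norm, with only upstream-to-relay and relay-to-downstream blocks.

The standardized covariance is $I+(A+A^T)+AA^T$. For all subsets, $A+A^T$ is supported between relay $h$ and the other vertices, where $AA^T$ vanishes. Lemma D.1 and (D.2) give, for small $c_0$,
$$\mathbb E_0(\Lambda_h^\pm)^2\le\exp\big(Cnd^2\nu^4+2d^{2+Cc_0}/N\big)\le Cd.$$
By orthogonality, changing $\sigma_{jk}$ alters the law in total variation by at most
$$\Big[\mathbb E_0\Big\{M^{-1}\sum_h(\Lambda_h^+-\Lambda_h^-)\Big\}^2\Big]^{1/2}\le C(d/M)^{1/2}\le Cd^{-7/2}.$$

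*Conclusion.* Changing $\sigma_j$ amounts to changing one row of $Z$ and $N=d^3$ relay signs. The total variation distance therefore tends to zero as $d\to\infty$, and (D.1) applies.

The vertices of $U_0$ are sources, so $\Sigma_{V_3U_0}=Z$. In the spectral version, both $Z$ and $L_{V_3U_0}$ have row sums $-yd^{1/2}\sigma_j$, and $yd^{1/2}\asymp\min(1,n^{-1}s^{5/2}\log s)$. In the single-entry version, $L_{V_3U_0}=-y\sigma_1$, and $y\asymp\min(1,n^{-1}s^2\log s)$. Discarding the event on which the degree bound fails reduces the probability $1/7$ to no less than $1/8$. ∎
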